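\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\lp}{\mathtt{lp}}
\newcommand{\E}{\mathbb{E}}

\title{Consensus Clustering Below the $4/3$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different algorithms, experiments or experts often group the same data in different ways. The consensus clustering (or median partition) problem asks for one clustering that minimizes the total number of pairwise disagreements with the given ones. The problem is APX-hard, and to our knowledge the $4/3$-approximation of Ailon, Charikar and Newman (2005) has never been improved. We give a deterministic polynomial-time $(6/5+\eps)$-approximation for every fixed $\eps>0$, with no restriction on the number of inputs or of clusters. The algorithm solves the cluster LP approximately and returns the best of three candidates, one of which is an input clustering. Our analysis shows that the integrality gap of this LP is at most $6/5$ on consensus instances, whereas it is at least $4/3$ for general correlation clustering. The ratio $6/5+\eps$ extends to summarizing the input by any constant number of clusterings. No proof relies on computer verification.
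\end{abstract}

\section{Introduction}
A data set rarely comes with a single clustering. Two gene expression experiments may group the same genes differently~\cite{FS04}, a randomized heuristic returns a new partition on every run~\cite{SG02}, and each categorical attribute of a table partitions its rows~\cite{GMT07}. \emph{Consensus clustering} reconciles such partitions by finding their median, where the distance between two partitions is the number of pairs that are together in one and apart in the other. The problem goes back to R\'egnier~\cite{Reg65}. It is NP-hard~\cite{Wak98}, and APX-hard already for three inputs~\cite{BDDJ08}.

As in any metric space, the best input is a $2$-approximate median. Ailon, Charikar and Newman~\cite{ACN08} combined the best input with a pivoting algorithm. They obtained the ratio $11/7$, and then $4/3$ using a linear program, for both consensus clustering and rank aggregation under the Kendall tau distance. Van Zuylen and Williamson~\cite{vZW09} made the $4/3$-approximation deterministic. Rank aggregation soon received an approximation scheme~\cite{KS07}, but we know of no later improvement for consensus clustering.

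The closely related \emph{correlation clustering} problem~\cite{BBC04} has seen steady progress~\cite{CMSY15,CLN22,CLLN23}, and its ratio is now below $3/2$ thanks to the \emph{cluster LP}~\cite{CCL24,CCL25}. However, that LP has integrality gap at least $4/3$~\cite{CCL24}. So no rounding guarantee for it that holds on all correlation clustering instances can answer the following question: \emph{can consensus clustering be approximated within a constant smaller than $4/3$?}

\subsection{Our Contributions}
We answer the question affirmatively.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a deterministic algorithm that, given $m$ clusterings of $n$ elements, finds a $(6/5+\eps)$-approximate consensus clustering in time $n^{O(1/\eps)}\cdot\mathrm{poly}(m)$.
\end{theorem}

Our rounding resembles the way Chakraborty, Das, Khan and Subramanian~\cite{CDKS22}, building on~\cite{CDK21}, beat the triangle inequality for the fair Ulam median. They run one procedure based on the best input and one based on a majority graph. If almost all symbols are \emph{lazy}, meaning that few inputs misplace them, then the majority graph nearly reveals the optimum. If many symbols are \emph{active}, then the errors of the inputs overlap, and the first procedure does better than its worst case.

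A similar trade-off holds here for every pair of elements separately. If a $\mu$ fraction of the inputs is in the minority on a pair, then a random input pays $2\mu-2\mu^2$ for it. The saving $2\mu^2$ comes from overlapping errors. Every inconsistent triangle of the majority graph contains a pair with $\mu\ge1/3$, so the saving appears exactly where the majority graph needs repair. A third candidate, sampled from a solution of the cluster LP, complements these two. This already gives the ratio $16/13$ (Theorem~\ref{thm:first}). To reach $6/5$ (Theorem~\ref{thm:round}), we follow the majority when the LP agrees with it and toss a coin when it does not.

We also need to solve the LP, which has exponentially many variables. Here our method resembles the first meta-algorithm of~\cite{CDKS22}: replace the unknown optimum by a proxy taken from the input, and then pass to the best feasible object for that proxy. A proxy made of one element loses a factor $3$, and the average of $r$ elements loses only $1+2/r$ (Lemma~\ref{lem:price}).

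\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Problem & Approx ratio & Deterministic & Reference\\ \hline\hline
Consensus clustering & $2$ & yes & \cite{FS04,GMT07}\\
 & $4/3$ & no & \cite{ACN08}\\
 & $4/3$ & yes & \cite{vZW09}\\
 & $6/5+\eps$ & yes & Theorem~\ref{thm:main}\\ \hline
$k$-median of clusterings, $k$ constant & $6/5+\eps$ & yes & Theorem~\ref{thm:kmed}\\ \hline
\end{tabular}
\end{center}

\paragraph{Comparison with earlier techniques.}
Mixing the best input with pivoting, and analyzing pivoting triple by triple, are due to~\cite{ACN08}; see also~\cite{CMSY15}. The greedy derandomization follows~\cite{vZW09}. The cluster LP and its rounding by sampling clusters are from~\cite{CCL24}, and this rounding is in the style of Kleinberg and Tardos~\cite{KT02}. Balancing such a rounding against pivoting through per-pair budgets appears in~\cite{CLLN23,CCL24}. For unweighted correlation clustering, the LP is solved approximately in~\cite{CCL24,CCL25}, in the latter by repeatedly finding one cheap cluster for given vertex weights. Our solver combines approximate dual separation~\cite{KK82} with the sampling lemma of Inaba, Katoh and Imai~\cite{IKI94}. What is new is the three-way combination, the pivoting rule with its analysis, and the short cluster-finding argument for consensus instances.

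\subsection{Other related work}
Consensus clustering has an approximation scheme when the output is limited to a constant number of clusters~\cite{CW10}. Das and Kumar~\cite{DK25} break the factor $2$ for several variants of the problem. Fair consensus clustering is studied in~\cite{CCDN26}. These results do not improve the ratio $4/3$ for the unrestricted median.

\section{Preliminaries}
\paragraph{Notations.}
Let $V$ be a set of $n$ elements. A \emph{clustering} is a partition of $V$ into nonempty \emph{clusters}. A \emph{pair} $e=uv$ is a two-element subset of $V$, and $\sum_e$ ranges over all pairs. A clustering \emph{joins} a pair if both elements lie in one cluster, and \emph{divides} it otherwise. For $p\in\mathbb{R}^V$ we write $p(S)=\sum_{v\in S}p_v$, and for $t\in\mathbb{R}$ we write $t_+=\max(t,0)$.

\paragraph{Distance between clusterings.}
The distance $d(C,C')$ is the number of pairs that exactly one of $C,C'$ divides.

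\begin{definition}[Consensus clustering]
Given clusterings $P_1,\dots,P_m$ of $V$, find a clustering $C$ that minimizes $\cost(C):=\frac1m\sum_{i=1}^m d(C,P_i)$. The minimum is denoted by $\OPT$.
\end{definition}

Let $w_e$ be the fraction of inputs that divide $e$, and put
\[
\sigma_e:=1-2w_e .
\]
Joining $e$ contributes $w_e$ to the cost, and dividing it contributes $1-w_e=w_e+\sigma_e$. An input that divides $uv$ also divides $ut$ or $tv$, so $w$ satisfies the triangle inequality.

\paragraph{Fractional clusterings.}
The following are the feasible solutions of the cluster LP.

\begin{definition}[Fractional clustering]
A \emph{fractional clustering} $z$ assigns a weight $z_S\ge0$ to each nonempty $S\subseteq V$ so that $\sum_{S\ni v}z_S=1$ for all $v\in V$. It is represented by the list of its nonzero weights. We set
\[
x_{uv}:=1-\sum_{S\supseteq\{u,v\}}z_S=\sum_{S:\,u\in S,\ v\notin S}z_S,
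\qquad
\lp(z):=\sum_e(w_e+\sigma_ex_e).
\]
\end{definition}

A set that contains $u$ but not $v$ either contains $u$ but not $t$, or contains $t$ but not $v$. Hence $x$ also satisfies the triangle inequality. Define the cost of a single cluster by
\[
c(S):=\sum_{e\subseteq S}w_e+\frac12\sum_{u\in S,\ v\notin S}(1-w_{uv}).
\]
The sets containing both elements of $e$ have total weight $1-x_e$, and those containing exactly one have total weight $2x_e$. Therefore $\lp(z)=\sum_Sz_Sc(S)$. In the same way, $\cost(C)=\sum_{S\in C}c(S)$.

\section{Fractional Consensus Clustering}
In this section we compute a fractional clustering that is almost as cheap as an optimal clustering.

\begin{theorem}\label{thm:lp}
For every $\eps\in(0,1]$, a fractional clustering $z$ with $\lp(z)\le(1+\eps)\OPT$ can be found deterministically in time $n^{O(1/\eps)}\cdot\mathrm{poly}(m)$.
\end{theorem}

The dual LP maximizes $p(V)$ subject to $p(S)\le c(S)$ for all nonempty $S$. The next lemma separates these constraints approximately.

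\begin{lemma}\label{lem:price}
Given an integer $r\ge1$ and $p\in\mathbb{Q}^V$, we can find, in time $n^r$ times a polynomial in $r$ and the input size, a nonempty $T\subseteq V$ such that
\[
c(T)-p(T)\le\Big(1+\frac2r\Big)c(S)-p(S)\qquad\text{for every nonempty }S\subseteq V.
\]
\end{lemma}

\begin{proof}
Give each $v\in V$ a vector $\phi_v$ with one coordinate for each $(i,B)$, where $B$ is a cluster of $P_i$. This coordinate is $1/\sqrt m$ if $v\in B$ and $0$ otherwise. Then $\|\phi_v\|=1$ and $\langle\phi_u,\phi_v\rangle=1-w_{uv}$. Writing $\Phi(S)=\sum_{v\in S}\phi_v$, we have
\begin{equation}\label{eq:norm}
2\sum_{e\subseteq S}w_e=|S|^2-\|\Phi(S)\|^2,
\qquad
\sum_{u\in S,\ v\notin S}(1-w_{uv})=\langle\Phi(S),\Phi(V)\rangle-\|\Phi(S)\|^2 .
\end{equation}
Consequently, for any vector $\xi$,
\[
c_\xi(T):=c(T)+\|\Phi(T)-\xi\|^2=\frac{|T|^2}{2}+\|\xi\|^2+\sum_{v\in T}\Big\langle\phi_v,\tfrac12\Phi(V)-2\xi\Big\rangle .
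\]
Among sets of a given size $s$, we can thus minimize $c_\xi(T)-p(T)$ by taking the $s$ elements with the smallest values of $\langle\phi_v,\frac12\Phi(V)-2\xi\rangle-p_v$.

The algorithm does this for every $s\in\{1,\dots,n\}$ and every $(v_1,\dots,v_r)\in V^r$, with the proxy $\xi=\frac sr(\phi_{v_1}+\dots+\phi_{v_r})$. All the inner products involved are rational. Of the sets obtained, it returns one minimizing $c(T)-p(T)$.

Fix $S$, let $s=|S|$, and draw $v_1,\dots,v_r$ independently and uniformly from $S$. Then $\xi$ is the average of $r$ independent vectors of norm $s$ and mean $\Phi(S)$. By~\eqref{eq:norm},
\[
\E\|\xi-\Phi(S)\|^2=\frac{s^2-\|\Phi(S)\|^2}{r}=\frac2r\sum_{e\subseteq S}w_e\le\frac2r\,c(S).
\]
So some enumerated $\xi$ has $c_\xi(S)\le(1+2/r)c(S)$. The set $T$ computed for this $s$ and $\xi$ satisfies
\[
c(T)-p(T)\le c_\xi(T)-p(T)\le c_\xi(S)-p(S)\le(1+2/r)c(S)-p(S).\qedhere
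\]
\end{proof}

We use the ellipsoid method in its standard form~\cite{GLS88}. For a system of rational inequalities in $n$ variables, each of encoding length at most $L$, it runs in time $\mathrm{poly}(n,L)$ and queries points of polynomial encoding length. If every query is answered with a violated inequality of the system, then the inequalities returned form an infeasible subsystem.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
If all inputs are equal, return that clustering. Otherwise $\OPT=j/m$ for an integer $1\le j\le mn^2$. We try every such $j$ and keep the best fractional clustering found, so it suffices to analyze the correct value.

Let $r=\lceil4/\eps\rceil$ and $\theta=(1+4/r)j/m$. Run the ellipsoid method on the system
\[
p(V)\ge\theta,\qquad p(S)\le c(S)\quad\text{for all nonempty }S\subseteq V.
\]
At a query $p$ with $p(V)<\theta$, return the first inequality. Otherwise compute $T$ by Lemma~\ref{lem:price}. If $c(T)<p(T)$, return the inequality of $T$; if not, abandon this value of $j$.

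The correct value is never abandoned. Indeed, $c(T)\ge p(T)$ implies $p(S)\le(1+2/r)c(S)$ for all $S$. Summing over the clusters of an optimal clustering would give $p(V)\le(1+2/r)\OPT<\theta$.

We thus obtain a family $\mathcal F$ of polynomially many sets whose inequalities already force $p(V)<\theta$. Add all singletons to $\mathcal F$. The cluster LP restricted to $\mathcal F$ is then feasible, and by LP duality its optimum is less than $\theta\le(1+\eps)\OPT$. It has polynomial size, so we solve it exactly.
\end{proof}

\section{Consensus Clustering}
Fix a fractional clustering $z$. We describe three procedures that produce clusterings, and then combine them in two ways. We drop the subscript $e$ when discussing one pair.

\subsection{Three Candidate Clusterings}
The first candidate is the best input.

\begin{lemma}\label{lem:input}
The best input clustering $C_1$ satisfies $\cost(C_1)\le\sum_e2w_e(1-w_e)$.
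\end{lemma}
\begin{proof}
A uniformly random input divides a pair with probability $w$, so it pays $w+\sigma w=2w(1-w)$ for it in expectation.
\end{proof}

The other two candidates are built by \emph{peeling}: start with $U=V$, and repeatedly remove a nonempty set $T\subseteq U$ and make it a cluster. Suppose each pair has a \emph{budget} $b_e$. The amounts left after joining and after dividing the pair are
\begin{equation}\label{eq:JD}
J_e:=b_e-w_e,\qquad D_e:=b_e-(1-w_e)=J_e-\sigma_e .
\end{equation}
The \emph{surplus} of a step is $\sum_{e\subseteq T}J_e+\sum_{u\in T,\,v\in U\setminus T}D_{uv}$. Each pair is counted in exactly one step, so the surpluses add up to $\sum_eb_e$ minus the cost of the output. If every step has nonnegative surplus, the output costs at most $\sum_eb_e$.

\begin{lemma}[cf.~\cite{CCL24}]\label{lem:sample}
Given $z$, we can find in polynomial time a clustering $C_2$ with
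\[
\cost(C_2)\le\sum_e\Big(w_e+\sigma_e\frac{2x_e}{1+x_e}\Big).
\]
\end{lemma}
\begin{proof}
Take the summands as budgets. Add up the surpluses of the sets $T=S\cap U$ with weights $z_S$, where an empty set has surplus $0$. A pair inside $U$ contributes
\[
(1-x)J+2xD=(1+x)J-2x\sigma=0 .
\]
Hence some $S$ with $z_S>0$ and $S\cap U\ne\emptyset$ gives a nonnegative surplus. We find it by scanning the support of $z$.
\end{proof}

The third procedure is pivoting with a \emph{join probability} $q_e$ for each pair. For a triple of elements, number its three pairs $1,2,3$ and define
\begin{equation}\label{eq:F}
F:=\sum_{i=1}^3\Big(q_jq_k\,J_i+(q_j+q_k-2q_jq_k)\,D_i\Big),\qquad\text{where }\{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{lemma}[cf.~\cite{ACN08,vZW09}]\label{lem:pivot}
Let rational budgets and join probabilities be given. Suppose that $q_eJ_e+(1-q_e)D_e\ge0$ for every pair and $F\ge0$ for every triple. Then we can find in deterministic polynomial time a clustering $C_3$ with $\cost(C_3)\le\sum_eb_e$.
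\end{lemma}
\begin{proof}
For $u\in U$, let $T_u$ contain $u$, and contain each other $v\in U$ independently with probability $q_{uv}$. Sum the expected surplus of $T_u$ over all $u\in U$. The terms in which the pivot $u$ belongs to the pair add up to $\sum_{e\subseteq U}2(q_eJ_e+(1-q_e)D_e)$. The other terms add up to the sum of $F$ over the triples in $U$. So some $u$ has nonnegative expected surplus.

For a fixed $u$, the expected surplus is an explicit multilinear polynomial of degree at most two in the probabilities $q_{uv}$. We can therefore find such a $u$ and round these probabilities to $0$ or $1$, one at a time, without decreasing the expectation. This gives a set of nonnegative surplus.
\end{proof}

\subsection{A First Bound Below $4/3$}
Pivoting on the majority graph already breaks the barrier. This subsection isolates the trade-off and is not needed later.

\begin{theorem}\label{thm:first}
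Given $z$, we can find in polynomial time a clustering of cost at most $\frac{16}{13}\lp(z)$.
\end{theorem}
\begin{proof}
Let $\mu=\min(w,1-w)$ and $b=\mu+3\mu^2$. Set $q=1$ if $w\le1/2$ and $q=0$ otherwise. Then $J\ge0$ when $q=1$, and $D\ge0$ when $q=0$. This verifies the hypotheses of Lemma~\ref{lem:pivot}, except for triples with $q_1=q_2=1$ and $q_3=0$. For these, $w_3\le w_1+w_2$ says that $\mu_1+\mu_2+\mu_3\ge1$, so
\[
F=D_1+D_2+J_3=2\sum_i\mu_i+3\sum_i\mu_i^2-3\ge0 .
\]

Let $\ell=w+\sigma x$ and $s=w+2\sigma x/(1+x)$. We have $\mu+s\le2\ell$. For $\sigma\ge0$ this follows from $\mu=w$, and for $\sigma<0$ both $\mu$ and $s$ are at most $\ell$. Lemmas~\ref{lem:input}--\ref{lem:pivot} now give
\begin{align*}
3\,\cost(C_1)+8\,\cost(C_2)+2\,\cost(C_3)
&\le\sum_e\big(6\mu_e-6\mu_e^2+8s_e+2\mu_e+6\mu_e^2\big)\\
&=8\sum_e(\mu_e+s_e)\le16\,\lp(z).
\end{align*}
The cheapest candidate satisfies the claimed bound.
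\end{proof}

\subsection{Reaching the Factor $6/5$}
\begin{theorem}\label{thm:round}
Given any fractional clustering $z$, we can find in deterministic polynomial time a clustering of cost at most $\frac65\lp(z)$. In particular, the cluster LP has integrality gap at most $6/5$ on consensus instances.
\end{theorem}

\paragraph{Description of the algorithm.}
Call a pair \emph{near} if $w\le1/2$ and $x\le1/2$, \emph{far} if $w>1/2$ and $x>1/2$, and \emph{contested} otherwise. Define
\begin{equation}\label{eq:budget}
g(x):=\frac{6x^2}{1+x},\qquad b:=w+2w^2+\sigma g(x),\qquad
q:=\begin{cases}1&\text{if the pair is near,}\\ 1/2&\text{if it is contested,}\\ 0&\text{if it is far.}\end{cases}
\end{equation}

\begin{algorithm}[h]
\caption{Rounding a fractional clustering}\label{alg:round}
\KwIn{Clusterings $P_1,\dots,P_m$ and a fractional clustering $z$.}
\KwOut{A clustering of cost at most $\frac65\lp(z)$.}
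$C_1\leftarrow$ the input clustering of least cost\;
$C_2\leftarrow$ the clustering of Lemma~\ref{lem:sample}\;
$C_3\leftarrow$ the clustering of Lemma~\ref{lem:pivot}, with $b$ and $q$ as in~\eqref{eq:budget}\;
\Return{the cheapest of $C_1,C_2,C_3$}\;
\end{algorithm}

\paragraph{Running time analysis.}
The first step evaluates $m$ clusterings. Each peeling has at most $n$ steps, and each step takes time polynomial in the size of the instance and of $z$.

\paragraph{Showing the approximation guarantee.}
The budget is chosen so that, for every pair,
\begin{equation}\label{eq:mix}
2w(1-w)+3\Big(w+\sigma\frac{2x}{1+x}\Big)+b=6(w+\sigma x).
\end{equation}
It remains to verify the hypotheses of Lemma~\ref{lem:pivot}. On $[0,1]$, the function $g$ is increasing and $0\le g(x)\le3x$. Also $g(1/4)=3/10$, $g(1/2)=1$ and $g(3/4)=27/14<2$. By~\eqref{eq:JD},
\[
J=2w^2+\sigma g(x),\qquad D=2w^2+\sigma\,(g(x)-1),\qquad \tfrac12(J+D)=b-\tfrac12 .
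\]

\begin{claim}\label{clm:pair}
The following bounds hold.
\begin{enumerate}
\item[(a)] A near pair has $J\ge0$, $b\ge0$ and $D\ge2w^2+2w-1$.
\item[(b)] A far pair has $D\ge2(1-w)^2$.
\item[(c)] A contested pair has $D\ge2w^2$ and $b\ge1-w+2w^2\ge7/8$.
\end{enumerate}
In particular, every pair satisfies $qJ+(1-q)D\ge0$.
\end{claim}
\begin{proof}
A near pair has $\sigma\ge0$, so $J\ge2w^2$, which gives (a). A far pair has $\sigma<0$ and $g(x)\le3$, so $D\ge2w^2+2\sigma=2(1-w)^2$. For a contested pair, either $\sigma\ge0$ and $g(x)>1$, or $\sigma<0$ and $g(x)\le1$. In both cases $D\ge2w^2$, and $b=1-w+D$ gives (c). Finally, $qJ+(1-q)D$ equals $J$, $D$ and $b-1/2$ in the three cases, respectively.
\end{proof}

The hardest triples have two near pairs and one far pair. For them we need the following inequality.

\begin{claim}\label{clm:g}
If $x_1,x_2\in[0,1/2]$ and $1/2\le x_3\le x_1+x_2$, then
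\[
(1-g(x_1))^2+(1-g(x_2))^2+(g(x_3)-2)_+^2\le1 .
\]
\end{claim}
\begin{proof}
On $[0,1/2]$, the function $1-g(t)=(1-2t)(1+3t)/(1+t)$ is nonnegative and decreasing.

Suppose first that $g(x_3)\le2$, so that the third term vanishes. Put $t=x_1$. Since $x_2\ge1/2-t$, it is enough to treat $x_2=1/2-t$. We compute
\begin{align*}
1-(1-g(t))^2-\big(1-g(\tfrac12-t)\big)^2
&=\frac{12t^2(1+t-3t^2)}{(1+t)^2}-\frac{4t^2(5-6t)^2}{(3-2t)^2}\\
&=\frac{4t^2\,(2+t-46t^2+108t^3-72t^4)}{(1+t)^2(3-2t)^2}\\
&=\frac{4t^2(1-2t)^2\,\big(2+9t(1-2t)\big)}{(1+t)^2(3-2t)^2}\ \ge\ 0 .
\end{align*}

Now suppose that $g(x_3)>2$. Then $x_3>3/4$, so $x_1,x_2>1/4$. For $t\in[1/4,1/2]$,
\[
(1+t)^2-(1-2t)(1+3t)^2=2t(9t^2+2t-1)\ge0,
\]
and hence $(1-g(t))^2\le1-2t$. Since $0<g(x_3)-2\le1$, the third term is at most $g(x_3)-2\le3x_3-2$. The total is at most $3x_3-2(x_1+x_2)\le x_3\le1$.
\end{proof}

\begin{lemma}\label{lem:triple}
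With $b$ and $q$ as in~\eqref{eq:budget}, every triple satisfies $F\ge0$.
\end{lemma}
\begin{proof}
Up to renumbering there are ten combinations of types, which we list in the order of the pairs $1,2,3$. We use Claim~\ref{clm:pair} and the triangle inequalities for $w$ and $x$ throughout.

\medskip\noindent\textbf{Case 1: three near pairs, or at least two far pairs.}
If all pairs are near, then $F=J_1+J_2+J_3\ge0$. If pairs $2$ and $3$ are far, then $F=q_1(D_2+D_3)\ge0$. This covers four combinations.

\medskip\noindent\textbf{Case 2: three contested pairs.}
Each term of~\eqref{eq:F} equals $J_i/4+D_i/2=(3b_i-2+w_i)/4$. This is positive because $b_i\ge7/8$.

\medskip\noindent\textbf{Case 3: near, contested, contested.} Here
\[
F=\frac{3b_1-2+w_1}{4}+\Big(b_2-\frac12\Big)+\Big(b_3-\frac12\Big)\ge-\frac12+\frac38+\frac38>0 .
\]

\noindent\textbf{Case 4: contested, contested, far.}
Using $J_3=D_3+\sigma_3$, $D_3\ge0$ and $w_1+w_2\ge w_3$,
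\[
F=\frac{D_1+D_2}{2}+\frac{J_3}{4}+\frac{D_3}{2}
\ge w_1^2+w_2^2+\frac{1-2w_3}{4}
\ge\frac{w_3^2-w_3}{2}+\frac14>0 .
\]

\noindent\textbf{Case 5: near, near, contested.}
Using $b_i=w_i+J_i$ and $w_1+w_2\ge w_3$,
\[
F=\Big(b_1-\frac12\Big)+\Big(b_2-\frac12\Big)+J_3\ge J_1+J_2+b_3-1 .
\]
If $w_3>1/2$, then $b_3\ge1+w_3(2w_3-1)\ge1$, so $F\ge0$. Otherwise $x_3>1/2$, and we may assume $x_1>1/4$. Then
\[
J_1\ge2w_1^2+\tfrac3{10}(1-2w_1)=2\big(w_1-\tfrac3{20}\big)^2+\tfrac{51}{200}>\tfrac14,
\]
and $F\ge1/4+7/8-1>0$.

\medskip\noindent\textbf{Case 6: near, contested, far.}
Put $y=1-w_3$, so that $\sigma_3=2y-1$ and $w_1+w_2+y\ge1$. Then
\begin{align*}
F&=\frac{D_1}{2}+D_2+\Big(D_3+\frac{\sigma_3}{2}\Big)\\
&\ge\Big(w_1^2+w_1-\frac12\Big)+2w_2^2+\Big(2y^2+y-\frac12\Big)&&\text{(By Claim~\ref{clm:pair})}\\
&\ge(w_1^2+y^2)+(2w_2^2-w_2)&&\text{(Since $w_1+y-1\ge-w_2$)}.
\end{align*}
If $w_2\ge1/2$, both brackets are nonnegative. Otherwise $w_1+y>1/2$, so the first bracket is at least $1/8$. The second is always at least $-1/8$.

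\medskip\noindent\textbf{Case 7: near, near, far.}
Here $F=D_1+D_2+J_3$. Note that $2w^2=(1-\sigma)^2/2$. For $i=1,2$, completing the square gives
\[
D_i=\frac12-\sigma_i+\frac{\sigma_i^2}{2}-\sigma_i(1-g(x_i))\ge\frac12-\sigma_i-\frac{(1-g(x_i))^2}{2}.
\]
Similarly, with $\tau=-\sigma_3>0$,
\[
J_3=\frac12-\tau+\frac{\tau^2}{2}-\tau(g(x_3)-2)\ge\frac12-\tau-\frac{(g(x_3)-2)_+^2}{2}.
\]
Finally, $\sigma_1+\sigma_2+\tau=1-2(w_1+w_2-w_3)\le1$. Adding the three bounds and applying Claim~\ref{clm:g} yields $F\ge\frac32-1-\frac12=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Claim~\ref{clm:pair} and Lemma~\ref{lem:triple}, Lemma~\ref{lem:pivot} applies, so $\cost(C_3)\le\sum_eb_e$. Summing~\eqref{eq:mix} over all pairs and using Lemmas~\ref{lem:input} and~\ref{lem:sample}, we get
\[
\cost(C_1)+3\,\cost(C_2)+\cost(C_3)\le6\,\lp(z).
\]
Hence the output of Algorithm~\ref{alg:round} costs at most $\frac65\lp(z)$.
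\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $z$ by Theorem~\ref{thm:lp} with accuracy $5\eps/6$, and round it by Theorem~\ref{thm:round}.
\end{proof}

\subsection{Extension to Several Representatives}
When the inputs fall into several camps, one clustering may be a poor summary. The \emph{$k$-median of clusterings} problem asks for clusterings $R_1,\dots,R_k$ that minimize $\sum_i\min_jd(P_i,R_j)$.

\begin{theorem}\label{thm:kmed}
For fixed $k$ and $\eps\in(0,1]$, the $k$-median of clusterings problem has a deterministic polynomial-time $(6/5+\eps)$-approximation.
\end{theorem}
\begin{proof}
Let $\delta=\eps/5$, $r=\lceil\delta^{-2}\rceil$ and $\rho=6/5+\delta$. For each of the $m^r$ sequences of $r$ inputs, compute a $\rho$-approximate consensus by Theorem~\ref{thm:main}. Return the best $k$-tuple of these candidates. An optimal solution splits the inputs into at most $k$ groups. So it suffices to show that every nonempty group $I$ has a $(6/5+\eps)$-approximate consensus among the candidates.

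Identify a clustering with the indicator vector of the pairs it divides, so that $d$ is the squared Euclidean distance. Let $a$ be the mean of $I$, and let $f(v)$ be the average squared distance from $v$ to $I$. Then $f(v)=\|v-a\|^2+f(a)$. Draw $r$ members of $I$ independently and uniformly, and define $\hat a$ and $\hat f$ in the same way for the sample. For every $v$,
\begin{align*}
f(v)-\hat f(v)&=f(a)-\hat f(a)+2\langle v-a,\hat a-a\rangle\\
&\le f(a)-\hat f(a)+\delta f(v)+\|\hat a-a\|^2/\delta .
\end{align*}
Let $R^*$ be an optimal consensus of $I$, and let $\hat R$ be the candidate computed for the sample, so that $\hat f(\hat R)\le\rho\hat f(R^*)$. Substitute $v=\hat R$ and take expectations. Since $\E\hat f(R^*)=f(R^*)$, $\E\hat f(a)=f(a)$ and $\E\|\hat a-a\|^2=f(a)/r\le\delta^2f(R^*)$, we obtain
\[
(1-\delta)\,\E f(\hat R)\le(\rho+\delta)f(R^*).
\]
As $(\rho+\delta)/(1-\delta)\le6/5+\eps$, some sample gives the required candidate.
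\end{proof}

\section{Conclusion}
We gave a deterministic $(6/5+\eps)$-approximation for consensus clustering, improving on the ratio $4/3$. The proof uses the fact that the weights come from actual clusterings in three ways: the similarities $1-w_{uv}$ are inner products, $w$ is a metric, and the best input gains wherever errors overlap. APX-hardness rules out an approximation scheme unless $\mathrm{P}=\mathrm{NP}$, but we do not determine the optimal ratio or the exact integrality gap. Two further questions are whether the exponent of the running time can be made independent of $\eps$, and whether a similar ratio holds for the center objective $\max_id(C,P_i)$.

\end{document}
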